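\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\G{\Gamma}
\def\wh{\widehat}
\def\ol{\overline}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\<{\langle}
\def\>{\rangle}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cN{\mathcal{N}}
\def\cX{\mathcal{X}}
\def\Aut{{\rm Aut}}
\def\St{{\rm St}}
\def\SL{{\rm SL}}

\title[Profinite completions of two-dimensional groups]{Profinite completions of finitely presented two-dimensional groups contain everything}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a residually finite group with a finite $2$-dimensional classifying space whose profinite completion contains every countably based profinite group. We also show that for every finitely generated, residually finite group $\G\neq1$, there is a finitely generated group $F_\infty\rtimes F_2$ and an embedding of it in $(\G\ast\Z)\times F_2$ that induces an isomorphism of profinite completions. In general the rank $2$ cannot be lowered, and the free-by-free group cannot be finitely presented.
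\end{abstract}

\maketitle

How far does the dimension of a residually finite group constrain its profinite completion? In dimension $1$ the completion is projective. In dimension $2$, Bridson \cite{Br} proved that if $\G$ is finitely generated, recursively presented and residually finite, then $(F_4\ast\G)\times F_4$ has the same profinite completion as one of its finitely generated subgroups of the form $F_\infty\rtimes F_4$. His subgroups are not finitely presented. The aim of this paper is to prove the sharp form of his theorem, and then to show that the phenomenon persists among the fundamental groups of finite aspherical $2$-complexes.

We begin by removing the hypothesis of recursive presentation and lowering both ranks.

\begin{thmA}\label{t:A}
Let $\G\neq 1$ be a finitely generated, residually finite group.
\begin{enumerate}
\item There is a finitely generated group $M=F_\infty\rtimes F_2$ and an embedding $M\hookrightarrow(\G\ast\Z)\times F_2$ that induces an isomorphism of profinite completions.
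\item If $\G$ is finitely presented, then for some $n$ there is a finitely presented group $M=(F_\infty\rtimes F_n)\rtimes F_2$ and an embedding $M\hookrightarrow(\G\ast\Z)\times(F_n\rtimes F_2)$ that induces an isomorphism of profinite completions.
\end{enumerate}
\end{thmA}

In both cases $M$ is residually finite and $\wh\G$ is a retract of $\wh M$. Taking $\G=\Z/2$ in (2), we see that local indicability and left-orderability are not profinite invariants even among finitely presented, residually finite groups.

The same example shows that Theorem \ref{t:A} is sharp in three respects. The factor $\Z$ is needed in (1), since the torsion-free subgroups of $\Z/2\times F_2$ are free. The next theorem shows that $F_2$ cannot be replaced by $\Z$ in (1), and that no free-by-free group can play the role of $M$ in (2).

\begin{thmA}\label{t:B}
Let $M=N\rtimes F$ be finitely generated, with $N$ locally free and $F$ free. If $F$ is cyclic, or $M$ is of type ${\rm FP}_2$, then $M$ is good in the sense of Serre and $\wh M$ has cohomological dimension at most $2$. In particular, $\wh M$ is torsion-free.
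\end{thmA}

Goodness was already known for finitely generated free-by-cyclic groups \cite[Proposition 5.2]{JKS} and for algebraically clean graphs of free groups \cite{JS}.

The groups in Theorem \ref{t:A}(2) have dimension $3$. Our main result is that, on leaving the class of free-by-free groups, one can have dimension $2$ and finite presentation together.

\begin{thmA}\label{t:C}
There is a residually finite group $M$ with a finite $2$-dimensional classifying space such that every countably based profinite group is isomorphic to a closed subgroup of $\wh M$.

Moreover, if $\G$ is finitely presented and residually finite, and $H_1(\G,\Z)=H_2(\G,\Z)=0$, then $\wh\G$ is a retract of the profinite completion of a residually finite group with a finite $2$-dimensional classifying space.
\end{thmA}

Closed subgroups of finitely generated profinite groups are countably based, so $\wh M$ contains everything that it could. I do not know whether the homological hypothesis in the second assertion is needed (Remark \ref{r:open}). The torsion that Lubotzky \cite{Lub} found in the completions of torsion-free arithmetic groups comes from the congruence subgroup property. That property also yields some $2$-dimensional examples, such as congruence subgroups of $\SL_2(\Z[1/p])$.

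Like Bridson, we start from the fibre products of Platonov and Tavgen \cite{PT}. Theorem \ref{t:A}(2) follows the scheme of Bridson and Grunewald \cite{BG}; it is the only result here that depends on the recent preprint \cite{BM}. For Theorem \ref{t:C} we find an infinite aspherical presentation of a fibre product (Section \ref{s:pres}), and then replace its infinite families of relators by finite complexes (Sections \ref{s:eq} and \ref{s:fp}). This last step is in the spirit of Sapir's aspherical version \cite{Sap} of the Higman embedding theorem, and borrows from the $S$-machines of \cite{SBR}. The new difficulty is to preserve residual finiteness.

We write ${}^ge=geg^{-1}$. The word \emph{closed} refers to the profinite topology. We let $G(n)$ denote the intersection of the normal subgroups of index at most $n$ in $G$. It has finite index if $G$ is finitely generated, and $G(n)\cap G'=G'(n)$ for every retract $G'$ of $G$.

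\section{The Free-by-Free Construction}

Given epimorphisms $p_i:G_i\to Q$ $(i=1,2)$ with kernels $N_i$, the \emph{fibre product} is $P=\{(g_1,g_2)\mid p_1(g_1)=p_2(g_2)\}$. The following criterion goes back to \cite{PT}. We include a proof because our groups $Q$ need not be finitely presented.

\begin{lemma}\label{l:PT}
\begin{enumerate}
\item If $G_1$ and $G_2$ are finitely generated and $N_1$ is the normal closure of a finite set, then $P$ is finitely generated.
\item If $\wh Q=1$ and $H_1(Q,\Z)=H_2(Q,\Z)=0$, then $P\hookrightarrow G_1\times G_2$ induces an isomorphism of profinite completions.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take normal generators of $N_1\times1$, together with lifts to $P$ of generators of $G_1$ and $G_2$. They generate a subgroup that contains $N_1\times 1$ and maps onto $G_2$.

(2) Since $\wh Q=1$, the group $N_1\times N_2$ is dense both in $G_1\times G_2$ and in $P$. So it suffices to show, for each homomorphism $\phi$ from $P$ to a finite group, that $\phi|_{N_1\times N_2}$ extends to $G_1\times G_2$. Let $K_i=\phi(N_i)$. The kernel of $\phi|_{N_i}$ is normal in $G_i$, and the quotient is an extension of $K_i$ by $Q$. The outer action of $Q$ on $K_i$ is trivial and all central extensions of $Q$ split, so this extension is $K_i\times Q$. Hence $\phi|_{N_i}$ extends to a homomorphism $G_i\to K_i$. As $K_1$ and $K_2$ commute, the product of these two maps is the required extension.
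\end{proof}

\begin{lemma}\label{l:two}
Let $L$ be finitely generated and let $1\ne\gamma\in L$. Then $L$ embeds in a group $E=\<\gamma,t\>$ with $\wh E=1$ that is obtained from $L$ by adding finitely many generators and relations. If $L$ is of type ${\rm F}_3$, so is $E$.
\end{lemma}

\begin{proof}
Higman's four-generator group has a finite classifying space and no non-trivial finite quotients. Form $L_1$ by amalgamating two copies of it with $L\ast\<z\>$, along the infinite cyclic groups $\<z\>$ and $\<\gamma z\>$. Then $\gamma$ dies in every finite quotient of $L_1$.

Let $\ell_1=\gamma,\ell_2,\dots,\ell_k$ be non-trivial generators of $L_1$, and in $L_1\ast\<s\>$ put $c_i=\gamma s^i\ell_is^i\gamma^{-1}$. The normal form of a non-empty reduced word in the $s^i\ell_is^i$ begins and ends with a power of $s$, so $s,c_1,\dots,c_k$ freely generate a subgroup $C$. Replace the basis element $c_1$ by $c=c_1s^{-2}$, which lies in $\<\gamma,s\>$ and in the normal closure of $\gamma$.

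In the braid group $B=\<t,b\mid tbt=btb\>$, the elements $u=t^4$ and $b$ generate a free group of rank $2$, as one sees in $\SL_2(\Z)$. Amalgamate $L_1\ast\<s\>$ with $B$ along $C$ by setting
$$s=u^k,\qquad c=b,\qquad c_i=u^{i-1}bu^{1-i}\quad(2\le i\le k),$$
and call the result $E$. The subgroup $\<\gamma,t\>$ contains, in turn, $s$, $b$, the $c_i$ and the $\ell_i$, so it is $E$. In a finite quotient $\gamma$ dies, hence so does $b$, and so does its conjugate $t$. The finiteness assertions hold because we have only amalgamated groups with finite classifying spaces along finitely generated free groups.
\end{proof}

The next proof uses the mitosis of Baumslag, Dyer and Heller \cite{BDH}.

\begin{proposition}\label{p:Q}
Let $\G\neq1$ be finitely generated and put $G=\G\ast\Z$. There is an epimorphism $G\to Q$ such that $Q$ is $2$-generated, $\wh Q=1$, $H_2(Q,\Z)=0$, and the kernel $N$ is free of infinite rank and is the normal closure of a finite set. If $\G$ is finitely presented, then $Q$ can be chosen of type ${\rm F}_3$.
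\end{proposition}

\begin{proof}
Fix $1\ne\gamma\in\G$. By Lemma \ref{l:two}, $\G$ embeds in a finitely generated perfect group $A$. Let $L$ be the HNN extension of $A\times A$ with two stable letters that conjugate $A=A\times 1$ to $1\times A$ and to the diagonal. It is obtained from $A$ by adding finitely many generators and relations. Since $H_2(A\times A)=H_2(A)\oplus H_2(A)$, the map $\iota:H_2(A)\to H_2(L)$ satisfies $\iota=\iota+\iota$, so it is zero.

Apply Lemma \ref{l:two} to obtain $E=\<\gamma,t\>\ge L$, and let $Q$ be the universal central extension of $E$. Then $H_2(Q)=0$ and $\wh Q=1$. The extension splits over $A$, because $A$ is perfect and $H_2(A)\to H_2(E)$ is zero. Thus $\G\le Q$. As $Q$ is perfect, it is generated by $\gamma$ and any lift of $t$. This defines $G\to Q$.

The group $E$ is obtained from $\G$ by adding finitely many generators and relations, so $N_0=\ker(G\to E)$ is the normal closure of a finite set. Hence so is $[N_0,G]$, and $N_0/[N_0,G]$ is a finitely generated abelian group. Since $[N_0,G]\le N\le N_0$, the group $N$ is also the normal closure of a finite set.

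Regard $G$ as an HNN extension of $\G$ over the trivial group. Then $N\neq 1$ acts freely on the Bass--Serre tree. The infinite group $Q$ acts freely on the edges of the quotient graph, which therefore has infinitely many circuits. So $N$ is free of infinite rank.

Every finitely presented group embeds in a group of type ${\rm F}_3$ \cite[Theorem B]{BM}. If we begin with such an embedding of $\G$, then $A$, $L$ and $E$ are of type ${\rm F}_3$. So is $Q$, being an extension of $E$ by the finitely generated abelian group $H_2(E)$.
\end{proof}

We shall also need a variant of Miller's groups \cite{Mi}.

\begin{lemma}\label{l:miller}
Every finitely presented group $Q$ is the quotient of a group $F_n\rtimes F_2$ by a finitely generated normal subgroup that contains $F_2$.
\end{lemma}

\begin{proof}
Let $Q=\<x_1,\dots,x_d\mid r_1,\dots,r_k\>$, and let $F_n$ be free on the $x_i$ and $y_1,\dots,y_{k+d}$. Let $F_2=\<\sigma,\tau\>$ fix the $x_i$, let $\sigma$ permute the $y_j$ cyclically, and put $\tau(y_j)=y_jr_j$ for $j\le k$ and $\tau(y_{k+i})={}^{x_i}y_{k+i}$. Killing $F_2$ and the $y_j$ gives a map onto $Q$. Its kernel is generated by $F_2$ and the elements ${}^uy_j$ and ${}^ur_j$, where $u$ is a word in the $x_i$. Applying $\tau^{\pm1}$ and powers of $\sigma$, we see by induction on the length of $u$ that these elements all lie in $\<y_1,\sigma,\tau\>$.
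\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:A}]
Take $G\to Q$ as in Proposition \ref{p:Q}. For (1), let $M$ be the fibre product of this map with an epimorphism $F_2\to Q$. Projection to the second factor shows that $M=N\rtimes F_2$, and Lemma \ref{l:PT} does the rest.

For (2), take $Q$ of type ${\rm F}_3$, and let $M$ be the fibre product of $G\to Q$ with the map $F_n\rtimes F_2\to Q$ of Lemma \ref{l:miller}. Then $M=(N\rtimes F_n)\rtimes F_2$, and Lemma \ref{l:PT}(2) applies. The asymmetric 1-2-3 Theorem \cite{BHMS} says that the fibre product of two finitely presented groups over a group of type ${\rm F}_3$ is finitely presented if one of the kernels is finitely generated. So $M$ is finitely presented.
\end{proof}

\section{An aspherical presentation}\label{s:pres}

In Sections \ref{s:pres} to \ref{s:fp}, $\G$ is a finitely presented, residually finite group, generated by a finite set $S$ of non-trivial elements. It has a solvable word problem. The letters $G$ and $Q$ will now denote different groups.

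Following Burger and Mozes \cite{BuM}, Rattaggi \cite{Ra} constructed a group $\Sigma$ with generators $x_1,\dots,x_6,z_1,\dots,z_4$ and $24$ relators of length $4$, alternating between $x$-letters and $z$-letters, that has the following properties. The link of the vertex in the presentation complex is the complete bipartite graph $K_{12,8}$, and the subgroup $\Sigma_0$ of words of even length in both kinds of letter is infinite and simple.

For each $s\in S\cup\{1\}$, copy the relators of $\Sigma$, replacing $x_1$ by $sx_1$ and each $z_i$ by a new letter $z_{i,s}$. Let $\rho_1,\dots,\rho_k$ be all of the resulting words, let $X$ consist of the $x_i$ and $z_{i,s}$, and put
$$\Phi_0=F(S\cup X),\qquad G_0=\G\ast F(X),\qquad Q=G_0/\<\!\<\rho_1,\dots,\rho_k\>\!\>.$$
This describes a square complex of groups with one vertex, whose only non-trivial local group is $\G$. The link in the local development covers a complete bipartite graph, so the complex is non-positively curved. By \cite[III.$\mathcal C$.4.17]{BH}, $\G$ embeds in $Q$ and the development $\cX$ is a CAT(0) square complex. Its vertex set is $Q/\G$. The group $Q$ acts freely on the edges and on the squares, with one orbit of squares $Q\sigma_i$ for each $\rho_i$.

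Let $C$ be the Cayley graph of $Q$ with respect to $S\cup X$. We call the vertices and squares of $\cX$ \emph{objects}, and associate to each object $o$ a subgraph $\partial o\subset C$. For a vertex, $\partial o$ is the corresponding copy of the Cayley graph of $\G$; collapsing all such copies gives $\cX^{(1)}$. For a square $g\sigma_i$, which we say has \emph{type} $i$, it is the circuit labelled $\rho_i$ with basepoint $g$.

A \emph{connection} from a square $\sigma$ to an object $o$ is an edge path in $C$ from $\partial\sigma$ to $\partial o$. Its \emph{length} is the length of its image in $\cX$. To read its \emph{label} in $\Phi_0$, we first extend it within $\partial\sigma$ to start at the basepoint, and likewise at the other end if $o$ is a square.

A \emph{flip} replaces two consecutive sides of a square by the other two. Any edge path in $\cX$ can be changed into any geodesic edge path with the same endpoints by flips and deletions of backtracks \cite{Sag}. These moves can be recognised using the word problem in $\G$, and only finitely many paths can be reached from a given one. Hence we can compute distances in $\cX$ and solve the word problem in $Q$. So for each $i$ and each object $o$ we can choose, effectively, a shortest connection from $\sigma_i$ to $o$. Call its label $u(i,o)$. We take $u(i,\sigma_i)=1$.

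Now put
$$G=G_0\ast F(a_1,\dots,a_k),\qquad \Phi=\Phi_0\ast F(y_1,\dots,y_k).$$
Map both groups onto $Q$ by killing the new letters, and let $P<G\times\Phi$ be the fibre product. Embed $\Phi_0$ diagonally in $P$. Regard $a_i$ and $a_i'=a_i\rho_i$ as elements of $P\cap(G\times 1)$, and $y_i$ and $y_i'=y_i\rho_i$ as elements of $P\cap(1\times \Phi)$. Let $B_0=\ker(F(S)\to\G)$, and fix a recursively enumerable basis of it. Let $\cB_i$ be the following set of words:
\begin{itemize}
\item ${}^{u(i,o)}y_j$ and ${}^{u(i,o)}y_j'$, for each $j$ and each square $o$ of type $j$;
\item $y_i\cdot{}^{u(i,o)}r$, for each vertex $o$ and each $r$ in the basis of $B_0$.
\end{itemize}
This set is recursively enumerable. The next result should be compared with the presentation of Mihailova's subgroup in \cite{BV}.

\begin{proposition}\label{p:pres}
Each $\cB_i$ freely generates a subgroup of $\Phi$, and
$$\big\<\,S,X,a_i,a_i',y_i,y_i'\ \big|\ \rho_i=a_i^{-1}a_i'\,y_i^{-1}y_i',\ \ [a_i,\beta]=[a_i',\beta]=1\ \ (\beta\in\cB_i,\ 1\le i\le k)\,\big\>$$
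is an aspherical presentation of $P$.
\end{proposition}

\begin{proof}
Let $\tilde P$ be the group presented. It maps onto $P$. In $\tilde P$ put $A_i=\<a_i,a_i'\>$ and $B_j=\<y_j,y_j'\>$ for $j\geq1$, and let vertices have type $0$. Call a connection with label $u$, from a square of type $i$ to an object of type $j$, \emph{good} if $A_i$ commutes with ${}^uB_j$. Since $A_i$ commutes with $B_i$, the element $\rho_i\in A_iB_i$ normalises both; and $F(S)$ normalises $B_0$. So the goodness of a connection from $\sigma$ to $o$ is unaffected by homotopies in which the endpoints move in $\partial\sigma$ and $\partial o$. The chosen connections and their translates are good.

\smallskip
\emph{Step 1: every connection is good.} We use the following observation.
\begin{itemize}
\item[$(*)$] Let $u_1cu_2$ and $u_1c'u_2$ be connections from $\sigma$ to $o$, where $c$ and $c'$ are paths in $\partial o'$. Suppose that $u_1$ is a good connection to $o'$ and, if $o'$ is a square, that $u_2$ is a good connection from $o'$. Then $u_1cu_2$ is good if and only if $u_1c'u_2$ is.
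\end{itemize}
Indeed, let $\sigma,o,o'$ have types $i,j,l$. The two labels are $w_1w_2$ and $w_1ba\,w_2$, where $b\in B_l$, and $a\in A_l$ if $l\ne0$, while $a=1$ if $l=0$. By hypothesis $a$ centralises ${}^{w_2}B_j$ and ${}^{w_1}b$ centralises $A_i$. This proves $(*)$.

Say that a connection of length $n$ has \emph{size} $2n$ if it ends at a vertex, and $2n+3$ if it ends at a square. We induct on size. Let $u$ be a connection of length $n$ from $\sigma$ to $o$. Put $n'=n$ if $o$ is a vertex, and $n'=n+1$ otherwise.

Consider the connections from $\sigma$ to $o$ of length at most $n'$. Two of these with the same image in $\cX$ differ, up to homotopy, by loops in the graphs $\partial v$ at the vertices $v$ of the image. The initial segments that lead to these vertices have smaller size than $u$, except perhaps at $v=o$, where a loop has no effect. So, by $(*)$, goodness depends only on the image. It is therefore unaffected by deleting a backtrack, an initial edge in $\sigma$, or a final edge in $o$. It is also unaffected by flips, because the segments before and after the flip have length at most $n'-2$, and so $(*)$ applies.

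Let the image of $u$ run from $p$ to $p'$. Suppose that it is not geodesic, or that $p$ is not the vertex of $\sigma$ nearest to $p'$, or that $p'$ is not the vertex of $o$ nearest to $p$. Then these moves shorten $u$, so $u$ is good.

Otherwise, the hyperplanes that separate $p$ from $p'$ are exactly those that separate $\sigma$ from $o$, and $u$ is a shortest connection. If $o=\sigma$, it is equivalent to the trivial connection. If not, compare it with the chosen connection $u_0$, whose image runs from $p_0$ to $p_0'$, say. If $p=p_0$, then $p'=p_0'$ and the two images are related by flips. If $p\ne p_0$, then the hyperplanes that separate $p$ from $p_0$ are those that separate $p'$ from $p_0'$, and they cross both $\sigma$ and $o$. There is only one of them, since two hyperplanes cross in at most one square. So $u\cdot[p',p_0']$ and $[p,p_0]\cdot u_0$ give geodesics of length $n+1=n'$ with the same endpoints, and these are related by flips. In every case $u$ is good.

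\smallskip
\emph{Step 2: $\tilde P=P$.} Let $\tilde N_1$ and $\tilde N_2$ be generated by the $\Phi_0$-conjugates of the $A_i$ and of the $B_j$ $(j\geq 0)$, respectively. By Step 1 they commute, so both are normal. From the presentation, $\tilde P/\tilde N_1=\Phi$ and $\tilde P/\tilde N_2=G$. So the kernel $Z$ of $\tilde P\to P$ is $\tilde N_1\cap\tilde N_2$, which is central in $\tilde N_1$.

The quotient $\tilde N_1/Z$ is $N_1=\ker(G\to Q)$. This is the fundamental group of the graph obtained from $\cX^{(1)}$ by attaching a free $Q$-orbit of loops for each $a_i$. Since $\cX$ is a contractible $2$-complex, $N_1^{\rm ab}$ is the free $\Z Q$-module on the $a_i$ and $a_i'$. These elements generate the $\Z Q$-module $\tilde N_1^{\rm ab}$, so $\tilde N_1^{\rm ab}\to N_1^{\rm ab}$ is an isomorphism. But $N_1$ is free, so $\tilde N_1\cong Z\times N_1$. Hence $Z=1$.

\smallskip
\emph{Step 3: asphericity.} The kernel $N_2$ of $\Phi\to Q$ is the fundamental group of $C$ with $y$-loops attached. In $N_2^{\rm ab}$, the elements of $\cB_i$ are related by a triangular change of basis to the $y$-loops, the circuits $\partial\sigma$, and bases of the groups $H_1(\partial v)$. These classes are independent, because the boundaries of the squares are independent in $H_1(\cX^{(1)})$. So $\cB_i$ freely generates a subgroup of $N_2$. Consequently the elements $1-\beta$ $(\beta\in\cB_i)$ freely generate a left ideal of $\Z\Phi$.

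Consider the cover of the presentation complex with fundamental group $N_1$ and deck group $\Phi$. The cell $[\alpha,\beta]$ has boundary $(1-\beta)e_\alpha$, where $e_\alpha$ is the edge labelled $\alpha$. The edge labelled $y_i'$ occurs only in the boundary of the cell for $\rho_i$, and it does so with a unit coefficient. So this cover has $H_2=0$. Thus the boundary map on the $2$-chains of the universal cover is injective modulo the augmentation ideal $I$ of $\Z N_1$. As $N_1$ is free, the groups $I^n/I^{n+1}$ are free abelian and $\bigcap I^n=0$. So the boundary map is injective.
\end{proof}

We sort the commutator relators into finitely many families, indexed by the pairs $\lambda=(\alpha,\eta)$ with $\alpha\in\{a_i,a_i'\}$ and $\eta\in\{y_j,y_j'\}$. The family $\lambda$ consists of the $[\alpha,\beta]$ with $\beta\in\cB_\lambda=\cB_i\cap\Phi_0\eta\Phi_0$. Given $\lambda$, let
$$G'=G_0\ast\<\alpha\>,\qquad\Psi=\Phi_0\ast\<\eta\>.$$
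These are free factors of $G$ and $\Phi$. Let $\pi:\Psi\to G_0$ be the map that kills $\eta$, and let $\cN=\ker\pi$. Note that $\cB_\lambda\subset\cN$.

\begin{lemma}\label{l:D}
The subgroup $D_\lambda=\<\Phi_0,\eta,\alpha\>$ of $P$ is the HNN extension $\<\Psi,\alpha\mid[\alpha,\cN]\>$. It is closed in $P$, and each of its subgroups of finite index contains $D_\lambda\cap(G(n)\times\Phi(n))$ for some $n$.
\end{lemma}

\begin{proof}
Let $N'$ be the kernel of the map $G'\to G_0$ that kills $\alpha$; it is free on the ${}^g\alpha$ with $g\in G_0$. Both $D_\lambda$ and the HNN extension are equal to $N'\rtimes\Psi$, the fibre product of $G'$ and $\Psi$ over $G_0$. This is closed in $G\times\Phi$, since $G_0$ is residually finite.

Let $U$ be normal of finite index in $D_\lambda$, and let $G_1$ be the kernel of the action of $G_0$ on $N'/(U\cap N')$. Then $U_1=(U\cap N')G_1$ and $U_2=U\cap\pi^{-1}(G_1)$ have finite index in $G'$ and $\Psi$, and $D_\lambda\cap(U_1\times U_2)\le U$.
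\end{proof}

\begin{lemma}\label{l:split}
If $H_1(\G,\Z)=H_2(\G,\Z)=0$, then the map $\wh P\to\wh\G$ induced by $P\to G\to\G$ has a continuous section.
\end{lemma}

\begin{proof}
Let $Q^0\le Q$ be generated by the images of the copies of $\Sigma_0$. It is perfect and has no non-trivial finite quotients. It contains $x_1x_2$ and every $sx_1x_2$, so it contains $\G$. Let $G^0,\Phi^0,P^0$ be the preimages of $Q^0$ in $G,\Phi,P$. Let $\tilde Q$ be the universal central extension of $Q^0$, and let $\tilde G$ be its pullback to $G^0$.

The free group $\Phi^0$ maps onto $\tilde Q$, lifting its map to $Q^0$, and $P^0$ is the fibre product of $\tilde G$ and $\Phi^0$ over $\tilde Q$. By Lemma \ref{l:PT}(2), $P^0$ has the same completion as $\tilde G\times\Phi^0$. The hypothesis on $\G$ lets us lift it to $\tilde G$. The resulting map $\G\to\wh{P^0}\to\wh P$ extends to the required section.
\end{proof}

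\section{Equations in free groups}\label{s:eq}

Fix $\lambda$ and write $\cB=\cB_\lambda$. We shall enumerate $\cB$, without repetition, by means of automorphisms of a free group.

Let $V$ and $L$ be free groups of finite rank. An \emph{equation} in the unknown $h\in V$ is a condition
\begin{equation}\label{e:eq}
\phi_1(h)\cdots\phi_r(h)\,\vartheta_h(c)=\psi_1(h)\cdots\psi_s(h),
\end{equation}
where $c\in L$, and $\phi_i,\psi_i:V\to L$ and $\vartheta:V\to\Aut(L)$ are homomorphisms. We can allow several unknowns $h_i\in V_i$: take $V=V_1\ast\dots\ast V_d$, let $h_i$ be the image of $h$ in $V_i$, and add the equation $h=h_1\cdots h_d$. Call a relation \emph{definable} if it is obtained from a finite system of equations by forgetting some unknowns whose values are uniquely determined by the others.

\begin{lemma}\label{l:def}
Every recursively enumerable subset of a free group of finite rank is definable.
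\end{lemma}

\begin{proof}
Taking $L=\Z$, we can impose linear equations on integer unknowns and exponent sums. Any representation $V\to{\rm GL}_d(\Z)$ lifts to $\vartheta:V\to\Aut(F_d)$. If $e_1,\dots,e_d$ is the basis of $F_d$, the matrix entries of $h$ are the exponent sums of the unknowns $g_j=\vartheta_h(e_j)$, so they are definable. In particular, multiplication of integers is definable, since $ab$ is an entry of
$\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)\otimes\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$.

Next we define $\{(a,2^a)\mid a\ge0\}$. In $F(s,t)$ put $t_i=s^its^{-i}$, and let $\psi$ be the endomorphism $s\mapsto s$, $t\mapsto t_1^2$. Require that the unknown $g$ have exponent sum zero in $s$, so that it is a word in the $t_i$, and that
$$t\,\psi(g)=g\,s^at^bs^{-a}.$$
This has the form \eqref{e:eq}, since the left side is $({}^t\psi(g))\,t$. The homomorphism $t_i\mapsto2^{-i}\in\mathbb Q$ is $\psi$-invariant, and applying it gives $b=2^a$. So $a\ge0$. Conversely, if $b=2^a$, then $g=t_0t_1^2\cdots t_{a-1}^{2^{a-1}}$ is a solution. If $g'$ is another, then $g'g^{-1}$ is conjugate to $\psi(g'g^{-1})$ by $t_0$. But $\psi$ doubles cyclic length in the $t_i$, so $g'=g$.

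Matiyasevich \cite{Ma} (see also \cite{JM}) proved that every recursively enumerable subset of $\mathbb N^d$ is the projection of the set of natural solutions of an equation built from addition, multiplication and $a\mapsto2^a$, and that this projection can be made injective. So such sets are definable. The injection $a\mapsto 2a^2+a$ from $\Z$ to $\mathbb N$ extends this to subsets of $\Z^d$. A faithful representation in $\SL_2(\Z)$ extends it to free groups.
\end{proof}

\begin{proposition}\label{p:prog}
There are free groups $V$ and $E$ of finite rank, with $\Psi$ a free factor of $E$, a primitive element $\omega\in E$, actions $\theta^1,\dots,\theta^m:V\to\Aut(E)$, and a subset $W\subset V$ with the following properties. Write $f(h)=\theta^m_h\cdots\theta^1_h(\omega)$.
\begin{enumerate}
\item The map $\pi$ extends to a homomorphism $E\to G_0$ that kills $\omega$ and is invariant under every $\theta^j_h$.
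\item The map $f$ sends $W$ bijectively to $\cB$.
\item If $h\notin W$, then $f(h)\neq1$ and $\<\Psi,f(h)\>=\Psi\ast\<f(h)\>$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V_1$ be free on symbols for the generators $x$ of $\Phi_0$ and for the relators $r$ of a finite presentation of $G_0$ on these generators. Let it act on $\Psi$, fixing $\Phi_0$, by $\eta\mapsto x\eta x^{-1}$ and $\eta\mapsto\eta r$. The orbit of $\eta$ is $\cN\cap\Phi_0\eta\Phi_0$. So some recursively enumerable set $W_1\subset V_1$ is mapped bijectively to $\cB$ by $h_1\mapsto h_1(\eta)$. By Lemma \ref{l:def}, there is a system of equations \eqref{e:eq} whose solution set $W\subset V$ projects bijectively to $W_1$. Say that the equations are in the groups $L_1,\dots,L_l$ and have constants $c_1,\dots,c_l$. Put
$$E^*=F(p_0,\dots,p_l)\ast L_1\ast\dots\ast L_l,\qquad E=\Phi_0\ast E^*,$$
$$\eta=p_0p_1\cdots p_l,\qquad\omega=p_0c_1p_1\cdots c_lp_l.$$

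We now list the $\theta^j$; each fixes the generators that are not mentioned. First let $V$ act on the $L_i$ by the actions $\vartheta$ in the equations. Then use one action $p_{i-1}\mapsto p_{i-1}\phi(h)$ for each homomorphism $\phi$ on the left of the $i$th equation, and one action $p_i\mapsto\psi(h)^{-1}p_i$ for each $\psi$ on the right. In the appropriate order, these carry $\omega$ to $w(h)=p_0w_1p_1\cdots w_lp_l$, where $w_i\in L_i$ is the left side of the $i$th equation times the inverse of the right side.

The last action factors through $V_1$: the symbol $x$ conjugates $E^*$ by $x$, and $r$ sends $p_l$ to $p_lr$. Thus $f(h)=u\,w(h)\,u'$, where $u,u'\in\Phi_0$ and $h_1(\eta)=u\eta u'$. This gives (2), and for (1) we let $\pi$ kill $E^*$. If $h\notin W$, then $w(h)\ne\eta$, although the two agree modulo the $L_i$. So they generate a free subgroup of rank $2$ in $E^*$, which gives (3).
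\end{proof}

\section{The Finitely Presented Construction}\label{s:fp}

In a finite graph of groups, a family of normal subgroups of finite index, one in each vertex group, is \emph{compatible} if it induces the same subgroup from both ends of each edge. The following criterion is standard; the argument is Baumslag's \cite{Ba}.

\begin{lemma}\label{l:rf}
Suppose that the vertex groups are residually finite, that the edge groups are closed in them, and that every family of finite-index normal subgroups of the vertex groups can be refined to a compatible one. Then the fundamental group is residually finite, and closed subgroups of vertex groups are closed in it.
\end{lemma}

\begin{proof}
A compatible family gives a map to the fundamental group of a graph of finite groups, and this group is residually finite. We can choose the family so that a given reduced word remains reduced, or so that a given element of a vertex group stays outside the image of a given closed subgroup.
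\end{proof}

We keep $\lambda$ fixed and write $D=D_\lambda$. Let $Y_\lambda$ be the presentation complex of $\<\Psi,\alpha\mid[\alpha,\beta]\ (\beta\in\cB)\>$. It comes with a map to $K(D,1)$.

\begin{proposition}\label{p:machine}
There is a residually finite group $\cD\ge D$, a finite $2$-complex $Z_\lambda$ and a map $Y_\lambda\to Z_\lambda$ such that:
\begin{enumerate}
\item the homotopy pushout of $K(D,1)\leftarrow Y_\lambda\to Z_\lambda$ is a $K(\cD,1)$;
\item $D$ is closed in $\cD$;
\item the projection $D\to G'$ extends to $\cD$, and for each $n$ the projection $D\to\Psi/\Psi(n)$ extends to a homomorphism from $\cD$ to a finite group containing $\Psi/\Psi(n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the notation of Proposition \ref{p:prog}. The group $\cD$ will be built from a chain of $m+2$ pieces. Informally, the first piece chooses $h\in V$, the next $m$ apply $\theta^1_h,\dots,\theta^m_h$, and the last discards $h$.

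\smallskip
\emph{Step 1: the group.} Define free groups $F^j=\Omega_j\ast E_j$ for $0\le j\le m+1$ by
$$F^0=V\ast\<\omega\>,\qquad F^j=(V\ast\<q\>)\ast E\quad(1\le j\le m),\qquad F^{m+1}=V\ast\Psi.$$
Let a new copy $V_j$ of $V$ act on $F^j$, fixing $V$. For $j=0$ and $j=m+1$, the element $g$ acts on $E_j$ by $e\mapsto g^{-1}eg$. For the other $j$, it acts by $q\mapsto g^{-1}qg$ and $e\mapsto\theta^j_g(e)$. In the latter case
\begin{equation}\label{e:step}
h\in V_j\quad\text{carries}\quad{}^{hq}e\quad\text{to}\quad{}^{qh}\theta^j_h(e).
\end{equation}

For $0\le j\le m$, join $F^j$ to $F^{j+1}$ by an edge $\epsilon$ with group $F^\epsilon=V\ast E_\epsilon$. Here $E_\epsilon$ is $\<\omega\>$ for the first edge, $\Psi$ for the last, and $E$ otherwise. The maps to $F^0$ and $F^{m+1}$ are the identity. Otherwise, the map to $F^{j+1}$ fixes $V$ and sends $e$ to ${}^qe$, and the map to $F^j$ is conjugation by $q$. The images are free factors. Let $H$ be the amalgam of the groups $F^j\rtimes V_j$ along these edges. It is the fundamental group of a finite graph of finitely generated free groups, so it has a finite $2$-dimensional classifying space.

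For $0\le j\le m$ and $h\in V$, put
$$U_j(h)=(\theta^m_h\cdots\theta^{j+1}_h)^{-1}\<\cN,f(h)\>\le\ker(\pi:E\to G_0).$$
Define subgroups $T_j(w)\le E_j$, for $w\in\Omega_j$, by $T_0(h)=\<\omega\>$, $T_{m+1}(h)=\cN$, and
$$T_j(gqg')=(\theta^j_g)^{-1}U_j(gg')\qquad(1\le j\le m;\ g,g'\in V),$$
with $T_j(w)=1$ if $w\notin VqV$. Thus $T_j(hq)=U_{j-1}(h)$ and $T_j(qh)=U_j(h)$. For the edge $\epsilon$ from $j$ to $j+1$, put $T_\epsilon(h)=U_j(h)\cap E_\epsilon$. This is $\<\omega\>$ for the first edge and $\cN$ for the last. There is a retraction $E\to E_\epsilon$ that carries every $U_j(h)$ into $T_\epsilon(h)$; for the last edge, choose one that commutes with $\pi$.

The normal closure of $E_j$ in $F^j$ is the free product of the ${}^wE_j$ with $w\in\Omega_j$. Let $\cN_j$ be the free product of the subgroups ${}^wT_j(w)$, and define $\cN_\epsilon\le F^\epsilon$ similarly. Then $V_j$ permutes these factors of $\cN_j$ freely, and normal forms show that $\cN_j\cap F^\epsilon=\cN_\epsilon$ at both ends of each edge. So the groups $\cN_j\rtimes V_j$ generate a subgroup $J\le H$ that is their amalgam along the $\cN_\epsilon$. Define
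$$\cD=\<H,\alpha\mid[\alpha,J]\>,\qquad D^j=\<F^j,\alpha\mid[\alpha,\cN_j]\>,\qquad D^\epsilon=\<F^\epsilon,\alpha\mid[\alpha,\cN_\epsilon]\>.$$
By Britton's Lemma the maps $D^\epsilon\to D^j$ are injective, and $\cD$ is the amalgam of the groups $D^j\rtimes V_j$ along the $D^\epsilon$. Killing $V$ retracts $D^{m+1}$ onto $D$.

\smallskip
\emph{Step 2: proof of} (1). Each $\cN_j\rtimes V_j$ is the free product of $V_j$ with one factor ${}^wT_j(w)$ from each $V_j$-orbit. Use \eqref{e:step} to eliminate the factors with $1\le j<m$. We find that $J$ is generated by $\omega$, $\cN$, the $V_j$, and a copy of $\<\cN,f(h)\>$ for each $h\in V$. For each $h$ there are two sets of relations. The first identifies this copy of $\cN$ with a conjugate of $\cN$, and the second identifies this copy of $f(h)$ with a conjugate of $\omega$. The conjugators lie in $V_0\ast\dots\ast V_{m+1}$.

If $h\notin W$, then $\<\cN,f(h)\>=\cN\ast\Z$, and the relations simply eliminate this copy. If $h\in W$, they eliminate it and leave one relation, which equates $f(h)\in\cN$ with a conjugate of $\omega$. Since $f:W\to\cB$ is a bijection and $\cB$ is a free basis of $A=\<\cB\>$, the group $J$ is the pushout of
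$$K\leftarrow A\to\cN,\qquad\text{where } K=\<\omega\>\ast V_0\ast\dots\ast V_{m+1}.$$
The map $A\to K$ is injective, because $A$ injects in $J$. So $J=K\ast_A\cN$.

For groups $A'\le H'$, let $Z(H',A')$ be the homotopy pushout of $K(H',1)\leftarrow K(A',1)\to K(A',1)\times S^1$. It is a classifying space for $\<H',\alpha\mid[\alpha,A']\>$. Now $K(J,1)$ is the homotopy pushout of $K(K,1)\leftarrow K(A,1)\to K(\cN,1)$, and homotopy pushouts commute with each other. So $Z(H,J)$ is the homotopy pushout of
$$Z(\Psi,\cN)\leftarrow Z(\Psi,A)\to Z(H,K).$$
Here $Z(\Psi,\cN)\simeq K(D,1)$ and $Z(\Psi,A)\simeq Y_\lambda$. As $K$ is free of finite rank, $Z(H,K)$ has the homotopy type of a finite $2$-complex $Z_\lambda$.

\smallskip
\emph{Step 3: residual finiteness and} (2). Regard $\cD$ as a graph of groups with vertex groups $D^j$, the edges $\epsilon$, and a loop for each generator of each $V_j$. We verify the hypotheses of Lemma \ref{l:rf}. This suffices, since the retract $D$ is then closed in $D^{m+1}$.

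Given $n_1$ and $n_2$, let bars denote the quotients obtained by killing $E_j(n_1)$ and $\Omega_j(n_2)$, and likewise for edges. Let $V'$ be the finite-index subgroup of $V$ that acts trivially on $\ol E$ under all of the $\theta^j$. The image of $T_j(gqg')$ in $\ol E$ depends only on $g$ and $g'$ modulo $V'$, and these cosets are determined by the image of $gqg'$ in $\Z/2\wr(V/V')$. We always take $n_2$ to be at least the order of this wreath product. Then, for $w\in VqV$, the image of $T_j(w)$ depends only on $\ol w$. Call it $\ol T_j(\ol w)$, and let $\ol T_j$ be trivial outside the image of $VqV$. The image of $\cN_j$ in $\ol\Omega_j\ast\ol E_j$ is the free product of the finite groups ${}^{\ol w}\ol T_j(\ol w)$.

First we show that $\cN_j$ is closed in $F^j$. Finitely generated subgroups of virtually free groups are closed, by M.~Hall's theorem. The group $\cN$ is an intersection of finite-index subgroups of $\Psi$, so Proposition \ref{p:prog} shows that each $T_j(w)$ is an intersection of finitely generated subgroups, and hence is closed. The double coset $VqV$ is closed as well \cite{GR}.

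An element outside $\cN_j$ either has non-trivial image in $\Omega_j$, or has a syllable ${}^we$ with $e\notin T_j(w)$ in its normal form. If $n_1$ and then $n_2$ are large, the same is true of its image in the virtually free group $\ol\Omega_j\ast\ol E_j$. So $\cN_j$ is closed. An HNN extension that centralises a closed subgroup of a residually finite group is residually finite. Hence $D^j$ and $\ol D{}^j$ are residually finite.

Next write $D^j=R_j\rtimes\Omega_j$. The group $R_j$ is generated by the groups ${}^wE_j$ and the elements ${}^w\alpha$ $(w\in\Omega_j)$, subject to the relations $[{}^x\alpha,{}^{xw}T_j(w)]=1$. There are similar descriptions of $D^\epsilon$ and of the barred groups. Let $\epsilon$ be incident at $j$, where $1\le j\le m$; at the two ends of the chain $D^\epsilon=D^j$. The image $\Omega_\epsilon$ of $V\le F^\epsilon$ is $V$ or ${}^qV$, and the image of $R_\epsilon$ is generated by the ${}^x\alpha$ with $x\in\Omega_\epsilon$ and the ${}^wE_\epsilon$ with $w\in\Omega_\epsilon q$.

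Define a retraction $r:R_j\to R_\epsilon$ by killing ${}^x\alpha$ for $x\notin\Omega_\epsilon$, killing ${}^wE$ for $w\notin\Omega_\epsilon q$, and applying $E\to E_\epsilon$ to the remaining copies of $E$. The same rule defines a retraction $\ol r:\ol R_j\to\ol R_\epsilon$. Also $\ol\Omega_\epsilon$ is a retract of $\ol\Omega_j$. So, for each $n_3$, the edge maps induce injections between the finite groups
$$\big(\ol R/\ol R(n_3)\big)\rtimes\ol\Omega.$$
The kernel of the map from $D^j$ to its finite group is $V_j$-invariant. These kernels therefore form a compatible family. They refine any given family once $n_1,n_2,n_3$ are large.

Finally, suppose that $xw\notin D^\epsilon$, where $x\in R_j$ and $w\in\Omega_j$. If $w\notin\Omega_\epsilon$, then some $\ol\Omega_j$ separates $xw$ from $D^\epsilon$. Otherwise $x\ne r(x)$. For large $n_1$ and $n_2$ we have $\ol x\neq\ol{r(x)}$. We also have $\ol{r(x)}=\ol r(\ol x)$, because $x$ involves only finitely many indices and $\Omega_\epsilon$ is closed. So $\ol x$ lies outside $\ol R_\epsilon$, which is closed in $\ol R_j$ because it is a retract. Hence $D^\epsilon$ is closed in $D^j$.

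\smallskip
\emph{Step 4: proof of} (3). Map $\cD$ to $G'$ by fixing $\alpha$, applying $\pi$ to the $E_j$, and killing the $\Omega_j$ and $V_j$. This is well-defined by Proposition \ref{p:prog}(1). For the second map, kill $\alpha$. The subgroups $F^j(n)$ form a compatible family for $H$, since the edge groups are free factors. So $H$ has a finite quotient in which $F^{m+1}/F^{m+1}(n)$ embeds, and this group contains $\Psi/\Psi(n)$.
\end{proof}

\begin{theorem}\label{t:embed}
The group $P$ embeds in a residually finite group $M$ with a finite $2$-dimensional classifying space, in such a way that $P\to\G$ extends to $M$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{p:machine} for each $\lambda$, and let $M$ be the amalgam of $P$ with the groups $\cD_\lambda$ along the $D_\lambda$. By part (3), the projection $P\to G$ extends to $M$.

Let $Y$ be the complex of the presentation in Proposition \ref{p:pres}; it is a $K(P,1)$. By part (1), the homotopy pushout of $Y\leftarrow\bigsqcup Y_\lambda\to\bigsqcup Z_\lambda$ is a $K(M,1)$. Each commutator cell of $Y$ lies in exactly one of the subcomplexes $Y_\lambda$. Let $Y_0$ be the finite complex that remains when these cells are deleted. Then $Y$ is the pushout of $Y_0\leftarrow\bigsqcup Y_\lambda^{(1)}\to\bigsqcup Y_\lambda$. So $K(M,1)$ is the homotopy pushout of
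$$Y_0\leftarrow\bigsqcup Y_\lambda^{(1)}\to\bigsqcup Z_\lambda,$$
which is a finite $2$-complex.

It remains to apply Lemma \ref{l:rf}. The groups $P$ and $\cD_\lambda$ are residually finite, and $D_\lambda$ is closed in both. Put $P_n=P\cap(G(n)\times\Phi(n))$. By part (3), $\cD_\lambda$ has a normal subgroup $\cD_{\lambda,n}$ of finite index that meets $D_\lambda$ in $D_\lambda\cap P_n$. Let $U\lhd P$ and $U_\lambda\lhd\cD_\lambda$ have finite index. By Lemma \ref{l:D}, for large $n$ we have $D_\lambda\cap P_n\le U\cap U_\lambda$ for all $\lambda$. The subgroups $U\cap P_n$ and $U_\lambda\cap\cD_{\lambda,n}$ then form a compatible family.
\end{proof}

If $H_1(\G,\Z)=H_2(\G,\Z)=0$, then composing the section in Lemma \ref{l:split} with $\wh P\to\wh M$ gives a section of $\wh M\to\wh\G$. This proves the second assertion of Theorem \ref{t:C}.

\begin{remark}\label{r:open}
The homological hypothesis was used only to lift $\G$ to a central extension in Lemma \ref{l:split}. In Proposition \ref{p:Q} a mitosis removed this obstruction, but it has no counterpart in the square complex $\cX$. We leave open whether, for every finitely presented, residually finite $\G$, the group $\wh\G$ is a retract of the completion of a finitely presented, residually finite group of dimension $2$. Theorem \ref{t:A}(2) achieves this in dimension $3$.
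\end{remark}

\section{Cohomological dimension}

We now explain why the groups of the previous section cannot be made free-by-free. The reason is a well-known linear analogue of M.~Hall's theorem.

\begin{lemma}\label{l:mod}
If $F$ is free of finite rank, then every finitely presented $\F_pF$-module $W$ is residually finite.
\end{lemma}

\begin{proof}
Let $0\ne w\in W$, and let $e_1,\dots,e_d$ be the generators in a finite presentation. Choose a ball $B\subset F$ that supports the relators and an expression for $w$. Let $W'$ be the span of the $ge_i$ with $g\in B$. For each basis element $t$ of $F$, extend the map $t:W'\cap t^{-1}W'\to tW'\cap W'$ to a linear automorphism of $W'$. This makes $W'$ a finite $F$-module. By induction on length, each $g\in B$ acts on the $e_i$ as it did before. So $e_i\mapsto e_i$ defines a module map $W\to W'$ that fixes $w$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:B}]
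Since $N$ is locally free, its homology vanishes above degree $1$. By duality, so does its cohomology with finite coefficients. Hence $H^i(M,A)=0$ for $i\ge3$ and all finite modules $A$. By Serre's criterion \cite[I.2.6]{Se}, it is enough to show that every class in $H^2(M,A)$ dies on a subgroup of finite index. The hypotheses pass to such subgroups, so we may assume that $A=\F_p$ with the trivial action.

Let $\tilde M=\tilde N\rtimes F$ be the corresponding central extension of $M$. It splits over $N$, so $A$ injects in $W=H_1(\tilde N,\F_p)$. This $\F_pF$-module is finitely generated. If $F$ is cyclic, it is therefore finitely presented.

If $M$ is of type ${\rm FP}_2$, so is $\tilde M$. Then $W$ is the middle homology of a complex $C_2\to C_1\to C_0$ of finitely generated free $\F_pF$-modules, in which $C_1\to C_0$ has cokernel $\F_p$. Since $F$ is free, the kernel of this map is a direct summand of $C_1$. So $W$ is again finitely presented.

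By Lemma \ref{l:mod}, $A$ injects in a finite quotient $W'$ of $W$. It then injects in the virtually free quotient $W'\rtimes F$ of $\tilde M$, and hence in a finite quotient. So the extension splits over a subgroup of finite index.
\end{proof}

\section{Torsion}

To finish the proof of Theorem \ref{t:C}, we need a suitable $\G$ whose completion contains a product of arbitrarily large finite groups. Groups over free algebras were used for a similar purpose by Kassabov and Nikolov \cite{KN}.

Let $R=\F_2\<x,y\>$ be the free associative algebra, and let $\G$ be the Steinberg group $\St_5(R)$, with its usual generators $x_{ij}(r)$. This group is finitely presented \cite{KM}, and $H_1(\G,\Z)=H_2(\G,\Z)=0$ \cite[\S5]{Mil}. It embeds in ${\rm GL}_5(R)$ by \cite{Si}, so it is residually finite.

Each matrix algebra $M_k(\F_2)$ is a quotient of $R$. Fixing one quotient map for each $k$, we obtain compatible epimorphisms $R\to S_m=\prod_{k\le m}M_k(\F_2)$. These induce an epimorphism from $\wh\G$ to $\Pi=\prod_{k\ge1}\SL_{5k}(\F_2)$.

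\begin{lemma}\label{l:St}
The map $\wh\G\to\Pi$ has a continuous section.
\end{lemma}

\begin{proof}
Put $\Pi_m=\prod_{k\le m}\SL_{5k}(\F_2)$. We have $\St_5(S_m)=\Pi_m$, since $K_2(S_m)=0$ and $K_2$ is already stable in this rank \cite{vdK}. Let $\G\to K$ be a finite quotient through which $\G\to\Pi_m$ factors. The elements $r\in R$ for which every $x_{ij}(r)$ dies in $K$ form an ideal $I$ of finite index. The group $K$ is a quotient of $\St_5(R/I)$, and $R/I$ maps onto $S_m$. By Wedderburn's principal theorem, this last map has an additive and multiplicative section. The Steinberg relations do not involve the unit, so we obtain a map $\St_5(S_m)\to K$ that splits $K\to\Pi_m$.

Now write $\wh\G=\varprojlim K_m$, where $K_m$ covers $\Pi_m$. For each $m$, consider the continuous homomorphisms $\Pi\to K_m$ that lift $\Pi\to\Pi_m$. They form a non-empty set, which is finite because $\Pi$ is topologically finitely generated. A point in the inverse limit of these sets is a section.
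\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:C}]
The second assertion was proved in Section \ref{s:fp}. Apply it to $\G=\St_5(R)$. By Lemma \ref{l:St}, $\Pi$ is a retract of $\wh M$. A countably based profinite group is a closed subgroup of a countable product of finite groups, and every such product embeds in $\Pi$.
\end{proof}

Finally, any finite group $K$ lies in some $\SL_{5k}(\F_2)$. Its preimage in $M$ has finite index, and the completion of this preimage retracts onto $K$. So every finite group is a retract of the profinite completion of a residually finite group with a finite $2$-dimensional classifying space.

\end{document}
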